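\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\conf}{conf}

\title{Morse Index Stability of Bach-Flat Four-Manifolds}
\author{Claude}
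\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sharp upper semi-continuity theorem for the Morse index plus the nullity of critical points of the Weyl energy in dimension $4$ under bubbling. Orbifold limits, bubbles with several ends and cycles of necks are allowed, and no non-degeneracy or self-duality is assumed. The inequality known for harmonic maps is false for this problem. In the correct inequality, one subtracts the dimension of the conformal group on both sides, and each neck $\R\times S^3/\Gamma$ contributes the dimension of the centraliser of $\Gamma$ in $\mathfrak{so}(5,1)$. Equality occurs for every $\Gamma$. The proof uses a gauge with a drift, in which the second variation is coercive on necks of arbitrary length.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{History and Background}

Let $(M,g)$ be a closed Riemannian manifold of dimension $4$, with Weyl tensor $W_g$. Its Weyl energy
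\begin{equation}
\W(g)=\int_M|W_g|^2\,d\mathrm{vol}_g
\end{equation}
is unchanged by diffeomorphisms, and the density $|W_g|^2d\mathrm{vol}_g$ depends only on the conformal class $[g]$. Critical points of $\W$ are called \emph{Bach-flat}. They solve the fourth-order system
\begin{equation}
\nabla^k\nabla^lW_{ikjl}+\frac12R^{kl}W_{ikjl}=0.
\end{equation}
Einstein metrics are Bach-flat, and so are self-dual and anti-self-dual metrics, which minimise $\W$. The second variation at Einstein metrics was studied by Kobayashi \cite{Kob} and Gursky--Viaclovsky \cite{GV}.

Sequences of Bach-flat metrics of bounded energy need not converge smoothly. Their non-collapsed degenerations were analysed by Tian--Viaclovsky \cite{TV1,TV2}, Anderson \cite{And} and Chang--Qing--Yang \cite{CQY}. The limit has orbifold points, and the curvature concentrates in asymptotically locally Euclidean bubbles. Conformally, the manifold breaks into compact orbifolds joined by long cylinders. The self-dual connected sums of Donaldson--Friedman \cite{DF} and Floer \cite{Flo} are the basic examples.

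\subsection{Morse Index Stability}

The question addressed here is whether the limiting orbifolds control the number of directions in which the second variation is non-positive. Such control is what is needed to pass lower index bounds, like those given by min-max arguments, to a singular limit.

For harmonic maps from surfaces, upper bounds of this kind are due to Yin \cite{Yin}, Da Lio--Gianocca--Rivi\`ere \cite{DGR} and Hirsch--Lamm \cite{HL}. Gauvrit--Laurain \cite{GL} treated Yang--Mills connections. For metrics, the closest result is that of Yudowitz \cite{Yud} on Ricci shrinkers, which concerns a second-order operator. To our knowledge, the question was open for the Weyl energy.

We use the scheme of \cite{DGR}: one proves that the second variation is coercive on the necks, and deduces that non-positive directions survive in the limit. Michelat--Rivi\`ere \cite{MR} carried this scheme to a fourth-order problem, the Willmore energy, by means of Rellich-type inequalities on annuli. Our neck estimate is of that type, written on the cylinder.

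\subsubsection{Neck Regions}

For the Weyl energy, necks do carry non-positive directions. Let $s$ be the axial coordinate of $\R\times S^3$, let $\K$ be the conformal Killing operator, and let $K$ be a Killing field of the cylinder. The tensor $\K(sK)$ stretches or twists the neck. It is independent of $s$, trace-free and divergence-free, and it is annihilated by the linearised Weyl tensor. Thus there is no uniform coercivity in the usual gauge. These modes are well known in the self-dual gluing theory (\cite{Flo,KS,AV2}), where they are counted by the index of an elliptic complex. A general Bach-flat metric has no such complex, and its second variation has no sign. We proceed in three steps.

\subsubsection{Step 1: A Gauge with a Drift}

We replace the condition $\dive h=0$ on the necks by
\[
\dive h+\mu\,h(\nabla s)=0,
\]
where $\mu>0$ is small and fixed. In this gauge, the second variation is coercive on necks of any length. For this reason we only need the Weyl tensor to be small on the necks, with no rate of decay.

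\subsubsection{Step 2: Passing to the Limit}

A space of non-positive variations in this gauge converges, without loss of dimension, to a space of non-positive variations of the limiting orbifolds.

\subsubsection{Step 3: Counting the Variations that Become Trivial}

Some of the limiting variations are induced by vector fields. We count them with a Fredholm index. The drift points towards the puncture at one end of a neck and away from it at the other, so that the stretching and twisting modes are counted exactly once.

\subsection{Main Results}

Let $(X,g)$ be a compact $4$-orbifold with isolated singularities and a smooth orbifold metric. It need not be connected: its components are the macroscopic limits and the conformally compactified bubbles. A \emph{marking} of $X$ is a family of distinct points $p_1^{\pm},\dots,p_m^{\pm}$, containing all singular points, such that the links at $p_j^-$ and $p_j^+$ are isometric to the same space form $S^3/\Gamma_j$.

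We rescale $g$ so that the balls of radius $3$ about the marked points are disjoint normal coordinate balls. In each of them, let $r$ be the distance to the centre and let $t=-\log r$. Denote by $X^*$ the complement of the marked points, and set $X_T=X^*\setminus\{t>T\}$ for $T\geq0$. Fix a metric $\hg\in[g]$ on $X^*$ equal to $r^{-2}g$ where $r\leq2$. On each end, $\hg$ converges exponentially fast, with all derivatives, to $dt^2+g_{S^3/\Gamma_j}$.

\begin{defi}\label{bubble}
A sequence of closed $4$-manifolds $(M_k,g_k)$ \emph{bubble converges} to the marked orbifold $(X,g)$ if there are metrics $\hg_k\in[g_k]$, numbers $T_k\to\infty$ and embeddings $\varphi_k:X_{T_k}\to M_k$ with the following properties.
\begin{enumerate}
\item[(1)] $\varphi_k^*\hg_k\to\hg$ in $C^\infty_{\mathrm{loc}}(X^*)$.
\item[(2)] The closure of $M_k\setminus\varphi_k(X_0)$ is a disjoint union of $m$ \emph{necks}. The $j$-th neck carries a proper submersion $s$ onto an interval $[0,L_{k,j}]$, with $L_{k,j}>2T_k$. For $0\leq a\leq T_k$, the map $\varphi_k$ sends the level $\{t=a\}$ near $p_j^-$ onto $\{s=a\}$, and the level $\{t=a\}$ near $p_j^+$ onto $\{s=L_{k,j}-a\}$.
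\item[(3)] For all $R,\varepsilon>0$ there is $T>R$ such that the following holds for large $k$ and all $a\in[T,L_{k,j}-T]$. There is a diffeomorphism from $[-R,R]\times S^3/\Gamma_j$ onto $\{|s-a|\leq R\}$ which pulls $s-a$ back to the axial coordinate, and $\hg_k$ back to a metric $\varepsilon$-close in $C^3$ to the product metric.
\end{enumerate}
\end{defi}

\begin{rem}
This is the conformal description of the bubble trees of \cite{TV2,CQY}. One divides the metric on each nearly flat annulus by the square of the radius, and compactifies the bubbles by inversion; see \cite{Str,AV1} for the regularity at the orbifold points. We take Definition \ref{bubble} as our hypothesis and use nothing else from these works. In particular, no sign is imposed on the Yamabe constants.
\end{rem}

The index $\Ind$ and the nullity $\Null$ of a Bach-flat metric are taken modulo diffeomorphisms and conformal changes (Definition \ref{index}). We write $\Ind^0=\Ind+\Null$, and we let $\conf$ be the dimension of the space of conformal Killing fields. All these numbers add up over connected components. For a finite group $\Gamma\subset SO(4)$ acting freely on $S^3$, set
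\begin{equation}\label{cgamma}
c(\Gamma)=\dim\mathfrak{so}(5,1)^\Gamma=1+\dim\mathfrak{so}(4)^\Gamma+2\dim(\R^4)^\Gamma.
\end{equation}
Thus $c(\{1\})=15$ and $c(\{\pm1\})=7$.

\begin{main}\label{A}
Let $(M_k,g_k)$ be closed Bach-flat $4$-manifolds which bubble converge to a Bach-flat orbifold $(X,g)$, with neck groups $\Gamma_1,\dots,\Gamma_m$. Then
\begin{equation}\label{usc}
\limsup_{k\to\infty}\big(\Ind^0(g_k)-\conf(g_k)\big)\leq\Ind^0(g)-\conf(g)+\sum_{j=1}^mc(\Gamma_j).
\end{equation}
For every $\Gamma$, there is such a sequence with one neck, of group $\Gamma$, for which equality holds and $\Ind^0(g_k)>\Ind^0(g)$ for all $k$.
\end{main}

The last assertion shows that the uncorrected inequality $\limsup\Ind^0(g_k)\leq\Ind^0(g)$ is false. The lower bound needs no correction, and is much easier.

\begin{main}\label{B}
Under the hypotheses of Theorem \ref{A}, we have $\Ind(g)\leq\liminf_{k\to\infty}\Ind(g_k)$.
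\end{main}

Since $\Ind^0(g_k)\geq0$, inequality \eqref{usc} also forces symmetries of the limit to persist along the sequence.

\begin{cor}\label{sym}
Under the hypotheses of Theorem \ref{A},
\[
\liminf_{k\to\infty}\conf(g_k)\geq\conf(g)-\Ind^0(g)-\sum_{j=1}^mc(\Gamma_j).
\]
In particular, Bach-flat metrics which bubble converge to two Fubini--Study metrics joined by one neck, with either orientation, eventually have a non-zero conformal Killing field.
\end{cor}

When the limit is self-dual, the bound can be read off from the Euler characteristic $\chi$ and the signature $\tau$. Let $H^2_{\mathrm{sd}}(g)$ be the obstruction space of the self-dual deformation complex.

\begin{cor}\label{sd}
Assume in addition that $M_k=M$ is oriented, that $X$ is a smooth self-dual manifold, and that the maps $\varphi_k$ preserve the orientation. Then
\[
\limsup_{k\to\infty}\big(\Ind^0(g_k)-\conf(g_k)\big)\leq\frac{29\,\tau(M)-15\,\chi(M)}{2}+\dim H^2_{\mathrm{sd}}(g).
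\]
Equality holds if the $g_k$ are self-dual and $H^2_{\mathrm{sd}}(g)=0$.
\end{cor}

For a connected sum of $n$ Fubini--Study metrics, the right-hand side is $7n-15$, the number of moduli found in \cite{DF}.

\subsection{Open Problems}

Theorems \ref{A} and \ref{B} do not decide which of the directions created by the necks are negative, null or positive. This should depend on the interaction of the Weyl tensors at the points $p_j^\pm$. Collapsing sequences are not considered here.

\section{The Second Derivative of the Weyl Energy}

In this section, $(M,g)$ is a compact manifold or orbifold of dimension $4$.

\subsection{Second Variation}

A \emph{variation} is a trace-free symmetric endomorphism $h$ of $TM$. This notion depends only on $[g]$. Set $g_\lambda=g(e^{\lambda h}\,\cdot\,,\cdot\,)$, which has the same volume form as $g$, and define
\begin{equation}
q_g(h)=\frac12\frac{d^2}{d\lambda^2}\Big|_{\lambda=0}|W_{g_\lambda}|^2_{g_\lambda},\qquad Q_g(h)=\int_Mq_g(h)\,d\mathrm{vol}_g.
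\end{equation}
The density $q_g(h)\,d\mathrm{vol}_g$ depends only on $h$ and $[g]$.

Let $\D h$ be the derivative at $\lambda=0$ of the Weyl tensor of $g_\lambda$, viewed as a $(1,3)$-tensor. It has the form $\nabla^2h+\mathrm{Rm}*h$. The second derivative of that tensor has the form $h*\nabla^2h+\nabla h*\nabla h+\mathrm{Rm}*h*h$. Hence
\begin{equation}\label{q}
q_g(h)=|\D h|^2+W*\big(h*\nabla^2h+\nabla h*\nabla h+\mathrm{Rm}*h*h\big),
\end{equation}
where $*$ denotes universal contractions.

For a vector field $Y$, let $\K Y$ be the trace-free part of the endomorphism associated with $\mathcal{L}_Yg$. The operator $\K$ depends only on $[g]$, and its kernel consists of the conformal Killing fields. If $g$ is Bach-flat, the invariances of $\W$ at a critical point give
\begin{equation}\label{inv}
Q_g(h+\K Y)=Q_g(h)\qquad\text{for all }h\in H^2,\ Y\in H^3.
\end{equation}

\subsection{The Definition of the Morse Index}

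The operator $\dive\K$ is elliptic and formally self-adjoint. Therefore every $H^2$ variation is uniquely the sum of a divergence-free variation and an element of $\K H^3$.

The operator $h\mapsto(\D h,\nabla\dive h)$ has injective principal symbol. Indeed, if $h$ is trace-free and $h\xi=0$, then $|\sigma_\xi(\D)h|$ is a positive constant times $|\xi|^2|h|$. We thus have the elliptic estimate
\begin{equation}\label{ell}
\norm{h}_{H^2}\leq C\big(\norm{\D h}_{L^2}+\norm{\dive h}_{H^1}+\norm{h}_{L^2}\big).
\end{equation}
It also holds on complete manifolds of bounded geometry. By \eqref{q}, \eqref{ell} and interpolation, $Q_g+C\norm{\cdot}_{L^2}^2$ is equivalent to $\norm{\cdot}_{H^2}^2$ on divergence-free variations if $C$ is large. So $Q_g$ has discrete spectrum there, bounded from below.

\begin{defi}\label{index}
If $g$ is Bach-flat, $\Ind(g)$ is the number of negative eigenvalues of $Q_g$ on divergence-free variations, counted with multiplicity, and $\Null(g)$ is the multiplicity of the eigenvalue $0$.
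\end{defi}

By Sylvester's law of inertia and \eqref{inv}, $\Ind(g)$ is the largest dimension of a subspace of $H^2/\K H^3$ on which $Q_g$ is negative definite. Likewise, $\Ind^0(g)$ is the largest dimension of a subspace on which $Q_g\leq0$. In particular, both are conformal invariants.

\section{Estimates in Neck Regions}

\subsection{General Lemmas on the Cylinder}

Consider the cylinder $\R\times S^3$, with axial coordinate $s$. Its algebra of conformal Killing fields is $\cc\simeq\mathfrak{so}(5,1)$. The Lie derivative $A=\mathcal{L}_{\partial_s}$ is diagonalisable on $\cc$, with eigenvalues $-1,0,1$, and
\[
\cc=\cc_{-1}\oplus\cc_0\oplus\cc_1,\qquad\cc_0=\R\,\partial_s\oplus\mathfrak{so}(4),\qquad\cc_{\pm1}\simeq\R^4.
\]
The elements of $\cc_0$ are Killing fields. We use the linearised Weyl--Schouten theorem.

\begin{theorem}[Gasqui--Goldschmidt \cite{GG}]\label{exact}
On a simply connected, locally conformally flat $4$-manifold, a smooth variation $h$ satisfies $\D h=0$ if and only if $h=\K Y$ for some smooth vector field $Y$.
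\end{theorem}

The local statement is part of the exactness of the conformal deformation complex. It globalises because germs of conformal Killing fields form a locally constant sheaf.

For $K\in\cc_0$, define the momentum
\[
m_K(s)=\int_{\{s\}\times S^3}\langle h\,\partial_s,K\rangle.
\]
Since $K$ is a Killing field, $\dive(hK)=\langle\dive h,K\rangle$, whence
\begin{equation}\label{mom}
m_K'(s)=\int_{\{s\}\times S^3}\langle\dive h,K\rangle.
\end{equation}
Let $\mathbf{m}=(m_K)_K$, where $K$ runs over a fixed basis of $\cc_0$. The next lemma shows that the momenta are the only obstruction to coercivity.

\begin{lemma}\label{base}
There is $C_0<\infty$ such that every variation $h\in H^2(\R\times S^3)$ satisfies
\[
\norm{h}_{H^2}\leq C_0\big(\norm{\D h}_{L^2}+\norm{\dive h}_{H^1}+\norm{\mathbf{m}}_{L^2(\R)}\big).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: Reduction to a single frequency.}
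We complexify and take the Fourier transform in $s$. It suffices to prove the estimate for $h=e^{i\xi s}h_0$, where $Ah_0=0$, with norms taken per unit length and a constant independent of $\xi\in\R$.

Estimate \eqref{ell} holds for such $h$, uniformly in $\xi$. To see this, apply it to $\eta(s/R)h$ for a cut-off function $\eta$ and let $R\to\infty$. Since $\norm{h}_{H^2}\geq\xi^2\norm{h}_{L^2}$, the last term of \eqref{ell} can be absorbed when $|\xi|$ is large.

If the estimate failed for bounded $\xi$, then \eqref{ell} and the compactness of the embedding $H^2(S^3)\subset L^2(S^3)$ would give $\xi\in\R$ and $h=e^{i\xi s}h_0\neq0$ such that
\[
\D h=0,\qquad\dive h=0,\qquad\mathbf{m}=0.
\]
By ellipticity, $h$ is smooth. We show that $h=0$.

\textbf{Step 2: Choice of a potential.}
By Theorem \ref{exact}, $h=\K Y$. As $A$ commutes with $\K$ and $(A-i\xi)h=0$, the field $(A-i\xi)Y$ lies in $\cc\otimes\C$. If $\xi\neq0$, the operator $A-i\xi$ is invertible on $\cc\otimes\C$. If $\xi=0$, its image is $(\cc_{-1}\oplus\cc_1)\otimes\C$. After subtracting a conformal Killing field from $Y$, we therefore have
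\[
Y=e^{i\xi s}(Y_0+sK),\qquad AY_0=0,\quad K\in\cc_0\otimes\C,
\]
with $K=0$ unless $\xi=0$.

\textbf{Step 3: Conclusion.}
Let $J(s)=\int_{\{s\}\times S^3}\langle h\,\partial_s,\overline{Y}\rangle$, where the product is extended bilinearly. By Step 2, $J$ is the sum of a constant and $s\,m_{\overline K}$. As $\mathbf m=0$, it is constant. On the other hand, $\dive h=0$ gives
\[
J'(s)=\int_{\{s\}\times S^3}\langle h,\nabla\overline Y\rangle=\frac12\int_{\{s\}\times S^3}|h|^2.
\]
Hence $h=0$, a contradiction.
\end{proof}

\subsection{The Gauge with a Drift}

On the cylinder, set $\delta_\mu h=\dive h+\mu\,h\,\partial_s$.

\begin{theorem}\label{drift}
There are $\mu>0$ and $C_1<\infty$ such that, for every $\Gamma$, every variation $h\in H^2(\R\times S^3/\Gamma)$ satisfies
\begin{equation}\label{coer}
\norm{h}_{H^2}^2\leq C_1\big(\norm{\D h}_{L^2}^2+\norm{\delta_\mu h}_{H^1}^2\big).
\end{equation}
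\end{theorem}

\begin{proof}
By lifting, we may assume that $\Gamma$ is trivial. From \eqref{mom},
\[
m_K'+\mu\,m_K=\int_{\{s\}\times S^3}\langle\delta_\mu h,K\rangle.
\]
Since $\norm{m_K'+\mu m_K}_{L^2}^2=\norm{m_K'}_{L^2}^2+\mu^2\norm{m_K}_{L^2}^2$, we get $\norm{\mathbf m}_{L^2}\leq C\mu^{-1}\norm{\delta_\mu h}_{L^2}$. Moreover,
\[
\norm{\dive h}_{H^1}\leq\norm{\delta_\mu h}_{H^1}+\mu\norm{h}_{H^2}.
\]
Insert both bounds in Lemma \ref{base}, and choose $\mu=1/(2C_0)$ to absorb the last term.
\end{proof}

From now on, $\mu$ has this value.

\begin{cor}\label{roots}
The solutions of $\delta_\mu\K Y=0$ on $\R\times S^3/\Gamma$ of the form
\[
Y=e^{i\xi s}\sum_{l=0}^ds^lY_l,\qquad\xi\in\R,\quad AY_l=0,
\]
are exactly the elements of $\cc_0^\Gamma\otimes\C$.
\end{cor}

\begin{proof}
The variation $h=\K Y$ has the same form as $Y$, and solves $\D h=0$ and $\delta_\mu h=0$. Suppose that $h\neq0$, and let $h_0$ be its leading coefficient. By translation invariance, $e^{i\xi s}h_0$ solves the same equations. Apply \eqref{coer} to $\eta(s/R)e^{i\xi s}h_0$. As $R\to\infty$, the left-hand side grows like $R$, while the right-hand side is $O(1/R)$. This is impossible, so $h=0$.

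Thus $Y$ is a $\Gamma$-invariant conformal Killing field with polynomial growth in both directions, which means that $Y\in\cc_0^\Gamma\otimes\C$. The converse is clear.
\end{proof}

\subsection{A Uniform Estimate along the Sequence}

Assume the hypotheses of Theorem \ref{A}. We identify $X_T$ with its image under $\varphi_k$, and write $\Omega_k(T)=M_k\setminus X_T$ for the union of the truncated necks. Unless otherwise stated, norms and operators refer to $\hg_k$ on $M_k$ and to $\hg$ on $X^*$.

Fix a smooth function $\sigma$ on $X^*$ equal to $t$ on the unit balls about the points $p_j^-$, and to $-t$ on the unit balls about the points $p_j^+$. By Definition \ref{bubble}\,(2), the $1$-form equal to $d\sigma$ on $X_0$ and to $ds$ on the necks is smooth on $M_k$. Let $\theta_k$ be its dual vector field, and define
\[
\delta_kh=\dive h+\mu\,h\,\theta_k\quad\text{on }M_k,\qquad\delta_\infty h=\dive h+\mu\,h\,\nabla\sigma\quad\text{on }X^*.
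\]
The coefficients of $\delta_k$ converge to those of $\delta_\infty$ on compact subsets of $X^*$. By Definition \ref{bubble}\,(1) and (3), the curvature of $\hg_k$ is uniformly bounded. Since the cylinder is conformally flat, we also have
\begin{equation}\label{small}
\lim_{T\to\infty}\limsup_{k\to\infty}\norm{W_{\hg_k}}_{L^\infty(\Omega_k(T))}=0.
\end{equation}

\begin{theorem}\label{global}
There are $T,C<\infty$ such that, for all large $k$ and all variations $h\in H^2(M_k)$,
\begin{equation}\label{gar}
\norm{h}_{H^2(M_k)}^2\leq C\big(Q_{g_k}(h)+\norm{\delta_kh}_{H^1(M_k)}^2+\norm{h}_{H^1(X_T)}^2\big).
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1: Variations supported in the necks.}
We claim that there are $T_0$ and $C$ such that, for large $k$ and $h$ supported in the closure of $\Omega_k(T_0)$,
\begin{equation}\label{neck}
\norm{h}_{H^2}^2\leq C\big(\norm{\D h}_{L^2}^2+\norm{\delta_kh}_{H^1}^2\big).
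\end{equation}
Choose $\eta\in C_c^\infty(-1,1)$ with $\sum_{l\in\mathbb Z}\eta(\,\cdot-l)^2=1$. For $R\geq1$, set $\eta_l=\eta(s/R-l)$ on each neck.

Given $R$ and $\varepsilon$, take $T_0$ so large that each non-zero $\eta_lh$ is supported in a segment to which Definition \ref{bubble}\,(3) applies. On that segment, identify the variations of the two metrics through the positive isometry of the tangent bundles. The $H^2$ norms then agree up to a factor $1+O(\varepsilon)$. The operators $\D:H^2\to L^2$ and $\delta_k:H^2\to H^1$ differ by $O(\varepsilon)$ from the operators $\D$ and $\delta_\mu$ of the cylinder. Fix $\varepsilon$ small in terms of $C_1$. Then \eqref{coer} gives
\[
\norm{\eta_lh}_{H^2}^2\leq 2C_1\big(\norm{\D(\eta_lh)}_{L^2}^2+\norm{\delta_k(\eta_lh)}_{H^1}^2\big).
\]
The first two derivatives of $\eta_l$ are $O(1/R)$, and the supports overlap at most twice. Summing over $l$, we obtain
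\[
\norm{h}_{H^2}^2\leq C\big(\norm{\D h}_{L^2}^2+\norm{\delta_kh}_{H^1}^2\big)+CR^{-2}\norm{h}_{H^2}^2,
\]
with $C$ independent of $R$. A large $R$ yields \eqref{neck}.

\textbf{Step 2: General variations.}
Let $\zeta$ be a fixed cut-off function equal to $1$ on $X_{T_0}$ and to $0$ outside $X_{T_0+1}$. Apply \eqref{neck} to $(1-\zeta)h$. Apply \eqref{ell} to $\zeta h$; its constant is uniform because the metrics converge on $X_{T_0+2}$. The commutators with $\zeta$ are bounded by $C\norm{h}_{H^1(X_{T_0+1})}$, so
\begin{equation}\label{lin}
\norm{h}_{H^2}^2\leq C_2\big(\norm{\D h}_{L^2}^2+\norm{\delta_kh}_{H^1}^2+\norm{h}_{H^1(X_{T_0+1})}^2\big).
\end{equation}

\textbf{Step 3: The curvature terms.}
By \eqref{q} and the uniform curvature bound, for every fixed $T\geq T_0+1$ and large $k$,
\[
\norm{\D h}_{L^2}^2\leq Q_{g_k}(h)+C\norm{W_{\hg_k}}_{L^\infty(\Omega_k(T))}\norm{h}_{H^2}^2+C\norm{h}_{H^1(X_T)}\norm{h}_{H^2}.
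\]
The constant $C_2$ does not depend on $T$. By \eqref{small}, we can choose $T$ so that the second term is absorbed by the left-hand side of \eqref{lin}. Young's inequality takes care of the third term.
\end{proof}

\section{Trivial Variations of the Limit}

We now study the elliptic operator $P=\delta_\infty\K$ acting on vector fields on $X^*$.

\subsection{Weighted Spaces}

Assign a real number $\beta_e$ to each end $e$ of $X^*$. Let $H^l_\beta$ be the space of locally $H^l$ sections $u$ such that $e^{-\beta_et}u\in H^l$ on each end $e$. The \emph{model operator} of an end is the translation-invariant limit of the operator there. For $b\in\R$, let $n_e(b)$ be the complex dimension of the space spanned by the solutions of the model equation of the form
\[
e^{zt}\cdot(\text{polynomial in }t),\qquad\operatorname{Re}z=b.
\]

\begin{theorem}[Lockhart--McOwen \cite{LM}]\label{LM}
Let $P$ be a second-order elliptic operator on a manifold with cylindrical ends, whose coefficients converge exponentially, with all derivatives, to those of translation-invariant elliptic operators. Then $n_e$ is finite and vanishes outside a discrete set. If $n_e(\beta_e)=0$ for all $e$, then $P:H^3_\beta\to H^1_\beta$ is Fredholm. Its cokernel is dual to the kernel of the formal adjoint for the weight $-\beta$. When $\beta_e$ increases past a value $b$, the index increases by $n_e(b)$.
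\end{theorem}

For $\varepsilon\in\R$, we write $H^l_\varepsilon$ for the space with weight $\varepsilon$ on all ends.

\begin{lemma}\label{ind}
For all small $\varepsilon>0$, the operator $P:H^3_\varepsilon\to H^1_\varepsilon$ is Fredholm, with index $\sum_{j=1}^m\dim\cc_0^{\Gamma_j}$.
\end{lemma}

\begin{proof}
For $\nu\in[0,\mu]$, let $P_\nu Y=\dive\K Y+\nu(\K Y)\nabla\sigma$, so that $P_\mu=P$. At both points $p_j^\pm$, the model operator is $\delta_\nu\K$ on $\R\times S^3/\Gamma_j$. The axial coordinate is $s=t$ at $p_j^-$ and $s=-t$ at $p_j^+$. Therefore, for each $\nu$,
\begin{equation}\label{reflect}
n_{p_j^+}(-b)=n_{p_j^-}(b)\qquad\text{for all }b\in\R.
\end{equation}

Let $I(\nu,b)$ be the index of $P_\nu$ for the weight equal to $b$ at the points $p_j^-$ and to $-b$ at the points $p_j^+$. It is defined for $b$ outside a discrete set. As $b$ varies, the jumps at $p_j^-$ and $p_j^+$ cancel by \eqref{reflect}, so $I(\nu,b)=I(\nu)$ does not depend on $b$. For fixed $b$, the operator $P_\nu$ depends continuously on $\nu$. Hence $I(\nu)$ is locally constant, and thus constant. Finally, $P_0$ is formally self-adjoint, which gives $I(0,b)=-I(0,-b)$. We conclude that $I(\mu)=0$.

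Now take $\nu=\mu$, and let $\varepsilon>0$ be such that $n_e(b)=0$ for all $e$ and $0<|b|\leq\varepsilon$. Starting from the weight that defines $I(\mu,\varepsilon)$, raise the weight at each $p_j^+$ from $-\varepsilon$ to $\varepsilon$. The index increases by $\sum_jn_{p_j^+}(0)$, which equals $\sum_j\dim\cc_0^{\Gamma_j}$ by Corollary \ref{roots}.
\end{proof}

\subsection{The Dimension Count}

We write $H^l(X,g)$ for the Sobolev spaces of the compact orbifold.

\begin{theorem}\label{count}
There is a finite-dimensional space $Z$ of smooth vector fields with compact support in $X^*$ such that
\[
\dim\big\{Y\in H^3(X,g):PY\in Z\text{ on }X^*\big\}\leq\dim Z+\sum_{j=1}^mc(\Gamma_j).
\]
\end{theorem}

\begin{proof}
Fix $0<\varepsilon<1$ as in Lemma \ref{ind}. Let $\mathcal T$ be a space of smooth vector fields on $X$ which evaluation at the marked points maps isomorphically onto the direct sum of the spaces $(\R^4)^{\Gamma_j}$, taken once for $p_j^-$ and once for $p_j^+$. Thus $\dim\mathcal T=2\sum_j\dim(\R^4)^{\Gamma_j}$.

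A non-zero element of $\mathcal T$ has $\hg$-length comparable to $e^t$ on some end, so $\mathcal T\cap H^3_\varepsilon=\{0\}$. If $Y\in\mathcal T$, then $\K Y$ is smooth on $X$. It is therefore bounded, with all its derivatives, with respect to $\hg$, and $PY\in H^1_\varepsilon$. By Lemma \ref{ind} and \eqref{cgamma}, the operator
\begin{equation}\label{ext}
P:\mathcal T\oplus H^3_\varepsilon\longrightarrow H^1_\varepsilon
\end{equation}
is Fredholm of index $\sum_jc(\Gamma_j)$. Smooth compactly supported fields are dense in $H^1_\varepsilon$, so the range of \eqref{ext} has a complement $Z$ made of such fields. The composition of \eqref{ext} with the projection onto $H^1_\varepsilon/Z$ is surjective. Its kernel thus has dimension $\dim Z+\sum_jc(\Gamma_j)$.

It remains to check that $H^3(X,g)\subset\mathcal T\oplus H^3_\varepsilon$. In dimension $4$, fields of class $H^3$ are continuous. After subtracting an element of $\mathcal T$ and cutting off, it suffices to consider a compactly supported field $Y\in H^3(\R^4)$ with $Y(0)=0$ in an orbifold chart. We use Hardy's inequality
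\[
\int_{\R^4}r^{a-2}|u|^2\,dx\leq\frac{4}{(a+2)^2}\int_{\R^4}r^a|\nabla u|^2\,dx.
\]
For $u\in C_c^\infty(\R^4)$, it holds when $a>-2$, and also when $-4<a<-2$ and $u(0)=0$. Apply it to $\nabla^2Y$, $\nabla Y$ and $Y$, with $a=2\varepsilon$, $a=2\varepsilon-2$ and $a=2\varepsilon-4$ respectively. By approximation, we obtain
\[
\sum_{l=0}^3\int_{\R^4}r^{2l-6+2\varepsilon}|\nabla^lY|^2\,dx<\infty.
\]
The $l$-th derivative of $Y$ with respect to $\hg$ has $\hg$-norm at most $C\sum_{i\leq l}r^{i-1}|\nabla^iY|$. Moreover, $e^{-2\varepsilon t}d\mathrm{vol}_{\hg}$ is comparable to $r^{2\varepsilon-4}dx$. Hence $Y\in H^3_\varepsilon$.
\end{proof}

\section{Proof of the Main Theorems}

\subsection{Upper Semi-Continuity}

\begin{proof}[Proof of inequality \eqref{usc}]
Let $Z$ be given by Theorem \ref{count}. For large $k$, we regard it as a space of vector fields on $M_k$. Increase the number $T$ of Theorem \ref{global} so that $X_T$ contains the supports of all elements of $Z$.

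Let $d$ be an integer such that, along a subsequence,
\begin{equation}\label{d}
\Ind^0(g_k)-\conf(g_k)+\dim Z\geq d.
\end{equation}
It suffices to prove that
\begin{equation}\label{goal}
d\leq\Ind^0(g)-\conf(g)+\dim Z+\sum_{j=1}^mc(\Gamma_j).
\end{equation}
The right-hand side is non-negative by Theorem \ref{count}, since $P$ annihilates conformal Killing fields. So we may assume that $d\geq1$.

\textbf{Step 1: Change of gauge.}
Let $E_k$ be the sum of the non-positive eigenspaces of $Q_{g_k}$ on divergence-free variations of $\hg_k$. It has dimension $\Ind^0(g_k)$. The operator $\delta_k\K:H^3(M_k)\to H^1(M_k)$ has index $0$, because it differs from the self-adjoint elliptic operator $\dive\K$ by a term of lower order. Consequently, the map
\[
E_k\oplus H^3(M_k)\longrightarrow H^1(M_k)/Z,\qquad(h,Y)\longmapsto\delta_k(h+\K Y)\bmod Z,
\]
is Fredholm of index $\Ind^0(g_k)+\dim Z$. Its kernel has at least this dimension.

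Now $h+\K Y=0$ with $h\in E_k$ only if $h=0$ and $Y$ is a conformal Killing field. By \eqref{d}, the image of the above kernel under $(h,Y)\mapsto h+\K Y$ therefore contains a subspace $V_k$ of dimension $d$. By \eqref{inv},
\begin{equation}\label{Vk}
Q_{g_k}(h)\leq0\quad\text{and}\quad\delta_kh\in Z\qquad\text{for all }h\in V_k.
\end{equation}

\textbf{Step 2: No dimension is lost in the necks.}
All norms on $Z$ are equivalent, and the metrics converge on $X_T$. For $h\in V_k$, this gives
\[
\norm{\delta_kh}_{H^1(M_k)}\leq C\norm{\delta_kh}_{L^2(X_T)}\leq C\norm{h}_{H^1(X_T)}.
\]
Together with \eqref{gar} and \eqref{Vk}, we obtain
\begin{equation}\label{bound}
\norm{h}_{H^2(M_k)}\leq C\norm{h}_{H^1(X_T)}\qquad\text{for all }h\in V_k.
\end{equation}
In particular, the $H^1(X_T)$ product is positive definite on $V_k$. Choose an orthonormal basis $h_k^1,\dots,h_k^d$ for this product. By \eqref{bound}, after passing to a subsequence,
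\[
h_k^i\longrightarrow h^i\qquad\text{weakly in }H^2_{\mathrm{loc}}(X^*)\text{ and strongly in }H^1_{\mathrm{loc}}(X^*).
\]
The limits are variations in $H^2(X^*,\hg)$ and are orthonormal in $H^1(X_T)$. They span a space $V$ of dimension $d$, and $\delta_\infty V\subset Z$.

\textbf{Step 3: The limits are non-positive.}
Let $h=\sum_ia_ih^i$ and $h_k=\sum_ia_ih_k^i$. Fix $T'>T$. In \eqref{q}, the term $|\D h|^2$ is weakly lower semi-continuous. Each of the other terms contains a factor $h$ or $\nabla h$, which converges strongly on $X_{T'}$. Hence
\[
\int_{X_{T'}}q_{\hg}(h)\,d\mathrm{vol}_{\hg}\leq\liminf_{k\to\infty}\int_{X_{T'}}q_{\hg_k}(h_k)\,d\mathrm{vol}_{\hg_k}.
\]
By \eqref{Vk}, \eqref{q} and \eqref{bound},
\[
\int_{X_{T'}}q_{\hg_k}(h_k)\,d\mathrm{vol}_{\hg_k}\leq-\int_{\Omega_k(T')}q_{\hg_k}(h_k)\,d\mathrm{vol}_{\hg_k}\leq C|a|^2\norm{W_{\hg_k}}_{L^\infty(\Omega_k(T'))}.
\]
Letting $k\to\infty$ and then $T'\to\infty$, we deduce from \eqref{small} that $\int_{X^*}q_{\hg}(h)\,d\mathrm{vol}_{\hg}\leq0$.

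Near a marked point, $d\mathrm{vol}_g=r^4d\mathrm{vol}_{\hg}$. For $l\leq2$, the $l$-th derivative of a variation with respect to $g$ is bounded by $Cr^{-l}$ times its derivatives of order at most $l$ with respect to $\hg$. Since $C_c^\infty(X^*)$ is dense in $H^2(X^*,\hg)$, it follows that $H^2(X^*,\hg)\subset H^2(X,g)$. The density $q\,d\mathrm{vol}$ is conformally invariant, so
\[
V\subset H^2(X,g)\qquad\text{and}\qquad Q_g\leq0\text{ on }V.
\]

\textbf{Step 4: Conclusion.}
Let $G=V\cap\K H^3(X,g)$. The space $V/G$ embeds in $H^2(X,g)/\K H^3(X,g)$, and $Q_g\leq0$ on it. Therefore
\[
d-\dim G\leq\Ind^0(g).
\]
If $\K Y\in G$, then $PY=\delta_\infty\K Y\in Z$. So $\K^{-1}(G)$ is contained in the space estimated in Theorem \ref{count}. As $\K^{-1}(G)$ has dimension $\dim G+\conf(g)$, we get
\[
\dim G+\conf(g)\leq\dim Z+\sum_{j=1}^mc(\Gamma_j).
\]
Adding the last two inequalities gives \eqref{goal}.
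\end{proof}

\subsection{Lower Semi-Continuity}

\begin{proof}[Proof of Theorem \ref{B}]
Let $E$ be the sum of the negative eigenspaces of $Q_g$ on $X$. Its elements are smooth. Let $\eta$ be a smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and set $\eta_T=\eta(t/T)$, extended by $1$ away from the marked points. In dimension $4$,
\[
\int_X\big(|\nabla\eta_T|_g^2+|\nabla^2\eta_T|_g^2\big)\,d\mathrm{vol}_g=O(1/T).
\]
Thus $\eta_Th\to h$ in $H^2(X,g)$ for every $h\in E$. For large $T$, the space $\eta_TE$ has dimension $\Ind(g)$, and $Q_g$ is negative definite on it.

Its elements are supported in a fixed compact subset of $X^*$. Transfer them to $M_k$ by taking their trace-free symmetric parts with respect to $\hg_k$. By Definition \ref{bubble}\,(1), for large $k$ we obtain a space of the same dimension on which $Q_{g_k}$ is negative definite. By \eqref{inv}, it meets $\K H^3(M_k)$ only in $0$. Hence $\Ind(g_k)\geq\Ind(g)$.
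\end{proof}

\section{Sharpness and Self-Dual Limits}

\begin{proof}[End of the proof of Theorem \ref{A}]
Fix $\Gamma$, and let $M_k=(\R/k\mathbb Z)\times S^3/\Gamma$ with the product metric $g_k$. Let $X$ be the round orbifold $S^4/\Gamma$, marked at its two poles. The complement of the poles is conformal to $\R\times S^3/\Gamma$. So $(M_k,g_k)$ bubble converges to $X$, with a single neck joining the poles.

All these metrics are conformally flat, and $Q=\norm{\D\,\cdot\,}_{L^2}^2$ by \eqref{q}. Theorem \ref{exact} on $S^4$, followed by averaging over $\Gamma$, gives $\Ind^0(g)=0$. Moreover, $\conf(g)=\dim\cc^\Gamma=c(\Gamma)$. The right-hand side of \eqref{usc} is therefore $0$.

The conformal Killing fields of $M_k$ are the elements of $\cc^\Gamma$ that are periodic in $s$, so $\conf(g_k)=\dim\cc_0^\Gamma$. For $K\in\cc_0^\Gamma$, the variation $\K(sK)$ is independent of $s$ and descends to $M_k$. It lies in the kernel of $\D$. Suppose that it equals $\K Y$ with $Y$ periodic. Then $Y'=sK-Y$ belongs to $\cc$, and
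\[
kK=(e^{kA}-1)Y'\in\cc_{-1}\oplus\cc_1,
\]
which forces $K=0$. Hence $\Null(g_k)\geq\dim\cc_0^\Gamma\geq1$. This shows that $\Ind^0(g_k)>\Ind^0(g)$, and that the left-hand side of \eqref{usc} is at least $0$. Equality follows.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{sym} and \ref{sd}]
Let $(N,g')$ be a closed self-dual manifold. By the signature formula, $\W$ differs from $2\int_N|W^-|^2$ by a topological constant. So $Q_{g'}=2\norm{\D^-\,\cdot\,}_{L^2}^2$, where $\D^-$ is the linearisation of $W^-$. Thus $\Ind(g')=0$, and $\Null(g')$ is the dimension of the first cohomology group of the self-dual deformation complex. The index formula for this complex (see \cite{DF}) reads
\begin{equation}\label{AS}
\Ind^0(g')-\conf(g')=\frac{29\,\tau(N)-15\,\chi(N)}{2}+\dim H^2_{\mathrm{sd}}(g').
\end{equation}

In Corollary \ref{sd}, all the groups $\Gamma_j$ are trivial, $\tau(M)=\tau(X)$ and $\chi(M)=\chi(X)-2m$. Inserting \eqref{AS} for $X$ into \eqref{usc} gives the stated bound. If the $g_k$ are self-dual and $H^2_{\mathrm{sd}}(g)=0$, then \eqref{AS} for $g_k$ gives the reverse inequality.

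The inequality of Corollary \ref{sym} is \eqref{usc} combined with $\Ind^0(g_k)\geq0$. The Fubini--Study metric has $H^2_{\mathrm{sd}}=0$ (see \cite{DF}), so \eqref{AS} gives $\conf-\Ind^0=8$. This number does not depend on the orientation. For two copies joined by one neck, the lower bound is $8+8-15=1$.
\end{proof}

\end{document}
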